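\documentclass[a4paper]{article}

\usepackage{amsmath, amsfonts, amssymb, theorem}

\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}}

\newenvironment{proof}{\noindent\textsc{Proof.}}
{\hspace*{\fill}$\square$\par\bigskip}

\newcommand{\C}{\boldsymbol{C}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{Reflection symmetry and locus relations for integrable
Schr\"{o}dinger operators with singularities along hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

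\begin{document}

\maketitle

\begin{abstract}
We consider a Schr\"{o}dinger operator with inverse square poles along
an irreducible arrangement of hyperplanes in $\C^{n}$, $n \geq 2$.
Suppose that it commutes with one differential operator whose principal
symbol is constant and is not a polynomial in that of the Laplacian.
We prove that the potential and all commutants are invariant under the
reflection in each hyperplane of non-integral multiplicity, and that
the locus relations hold on the other hyperplanes.
As a consequence, a rational Calogero-Moser type operator is completely
integrable only if it comes from a generalised locus configuration.
This is the converse of a theorem of Berest and Chalykh.
\end{abstract}


\section{Introduction}

The quantum Calogero-Moser-Sutherland operators have the form
\begin{equation}\label{eq:CMS}
-\Delta + \sum_{\alpha \in \cH}
m_{\alpha}(m_{\alpha}+1) \ip{\alpha}{\alpha} \, u(\ip{\alpha}{x}),
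\end{equation}
where $u(t)$ is $t^{-2}$, $\sin^{-2} t$ or $\wp(t)$.
Two sources of complete integrability are known for them.
One is symmetry: $\cH$ is a positive root system and the multiplicities
$m_{\alpha}$ are invariant \cite{OP}.
The other is available only for integral $m_{\alpha}$, and consists of
the locus relations, which say that the potential is symmetric up to a
finite order along the hyperplane $\ip{\alpha}{x} = 0$ \cite{CFV2}.
The deformed systems of \cite{CFV1, SV, BC} use both, on different
hyperplanes.
The purpose of this paper is to prove that one of the two must be
present on every hyperplane, as soon as there is a single non-trivial
commuting operator.

Let us fix the setting.
We equip $\C^{n}$ with the bilinear form $\ip{u}{v} = \sum u_{i}v_{i}$.
If $\ip{\alpha}{\alpha} \neq 0$, then $H_{\alpha}$ is the hyperplane
orthogonal to $\alpha$ and $r_{\alpha}$ is the reflection in it.
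Let $\cH$ be a finite set of such vectors, no two of them parallel, and
put
\begin{equation}\label{eq:L}
L = -\Delta + R(x),
\qquad
R(x) = \sum_{\alpha \in \cH} \frac{C_{\alpha}}{\ip{\alpha}{x}^{2}}
+ \widetilde{R}(x),
\end{equation}
where $\widetilde{R}$ is holomorphic at the origin and
$C_{\alpha} = m_{\alpha}(m_{\alpha}+1)\ip{\alpha}{\alpha} \neq 0$ with
$m_{\alpha} \in \C$.
We call $\alpha$ {\it generic} if $m_{\alpha} \notin \Z$.
Otherwise we take $m_{\alpha}$ to be positive.
A {\it commutant} is a differential operator which commutes with $L$ and
whose coefficients are meromorphic near the origin.
It is {\it non-trivial} if its principal symbol is constant in $x$ and
is not a polynomial in $\ip{\xi}{\xi}$.
As in \cite{T1}, $\cH$ is {\it irreducible} if it spans $\C^{n}$ and is
not the union of two non-empty, mutually orthogonal subsets.

Taniguchi \cite[Theorem~1.1]{T1} proved, for real $\cH$, that a constant
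principal symbol of a commutant is $r_{\alpha}$-invariant when $\alpha$
is generic.
Our main result extends the invariance from the principal symbol to the
operators themselves, and covers the non-generic vectors as well.

\begin{theorem}\label{thm:main}
Let $n \geq 2$ and let $\cH$ be irreducible.
If $L$ has a non-trivial commutant, then the following hold for every
$\alpha \in \cH$.
\begin{enumerate}
\item[{\rm (1)}]
If $\alpha$ is generic, then $R$ and all commutants of $L$ are
$r_{\alpha}$-invariant.
\item[{\rm (2)}]
If $m_{\alpha}$ is a positive integer, then $R(x) - R(r_{\alpha}x)$
vanishes along $H_{\alpha}$ to order at least $2m_{\alpha}+1$.
\end{enumerate}
\end{theorem}

It follows that the generic hyperplanes are exactly the mirrors of a
finite Coxeter group, which preserves $L$ and all its commutants
(Corollary~\ref{cor:Coxeter}).

For $\widetilde{R} = 0$ these necessary conditions are also sufficient.
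In this case (2) is the system of {\it locus relations}
\begin{equation}\label{eq:locus}
\sum_{\beta \in \cH,\ \beta \neq \alpha}
\frac{C_{\beta} \ip{\alpha}{\beta}^{2j-1}}{\ip{\beta}{x}^{2j+1}} = 0
\quad \mbox{on } H_{\alpha}
\qquad (j = 1, \dots, m_{\alpha}).
\end{equation}
Berest and Chalykh \cite{BC} call $(\cH, m)$ a
{\it generalised locus configuration} if there is a finite Coxeter group
$W$, possibly trivial, with the following properties: the mirrors of $W$
are among the $H_{\alpha}$; the function $R$ is $W$-invariant; and if
$H_{\alpha}$ is not a mirror, then $m_{\alpha}$ is an integer and
\eqref{eq:locus} holds.
We say that $L$ is {\it completely integrable} if it has $n$ mutually
commuting commutants with algebraically independent constant principal
symbols.

\begin{theorem}\label{thm:rational}
Let $\widetilde{R} = 0$, and let $\cH$ be arbitrary.
The following conditions are equivalent.
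\begin{enumerate}
\item[{\rm (a)}] $L$ is completely integrable.
\item[{\rm (b)}] $(\cH, m)$ is a generalised locus configuration.
\end{enumerate}
If $n \geq 2$ and $\cH$ is irreducible, they are also equivalent to
\begin{enumerate}
\item[{\rm (c)}] $L$ has a non-trivial commutant.
\end{enumerate}
\end{theorem}

The implication (b) $\Rightarrow$ (a) is the main theorem of \cite{BC},
and we quote it.
The question of exactly which configurations are integrable is stated as
open in the introduction of that paper.
The new implications, from (a) or (c) to (b), answer it by showing that
the configurations of \cite{BC} are the only ones.

The closest earlier results in this direction are the following.
For generic irreducible arrangements, it is shown in \cite{T1} that a
non-trivial commutant forces $\cH$ to be a {\it subset} of a root system;
see also \cite[Theorem~1.1]{BC}.
The symmetry of $R$ is obtained in \cite{T1} for the types $A$, $B$ and
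$D$, when the commutant has a prescribed principal symbol of order three
or four.
For $n = 2$ and $\widetilde{R} = 0$, Taniguchi \cite[Theorem~1.2]{T2}
derived the relation \eqref{eq:locus} for $j = 1$, and for $j = 2$ when
$C_{\alpha} \neq 2\ip{\alpha}{\alpha}$.
For integral multiplicities, Chalykh, Feigin and Veselov
\cite[Theorem~2.2]{CFV2} derived all the locus relations, but from the
existence of an eigenfunction of Baker-Akhiezer type.
In one variable, the alternative between even potentials and potentials
with trivial monodromy occurs in the work of Duistermaat and
Gr\"{u}nbaum \cite{DG} on the bispectral problem.

The proof is organized as follows.
Section~\ref{sec:rank one} contains the rank-one reduction, and
Section~\ref{sec:rotation} a lemma on principal symbols.
In Section~\ref{sec:monodromy} we conjugate $L$ to $-\Delta$ by a formal
microdifferential operator along $H_{\alpha}$.
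The logarithmic terms of this operator give an operator $T$ which
commutes with every commutant.
If the conclusion of Theorem~\ref{thm:main} fails for $R$, then the
first odd Laurent coefficient of $R$ appears in the principal symbol of
$T$.
In Section~\ref{sec:symmetry} we show that this is incompatible with a
pole of $R$ along a second hyperplane not orthogonal to $H_{\alpha}$.
Section~\ref{sec:rational} contains the proof of
Theorem~\ref{thm:rational}.
In Section~\ref{sec:affine} we treat affine arrangements, and determine
the generic trigonometric and elliptic operators \eqref{eq:CMS} with real
irreducible $\cH$ that have a non-trivial commutant.
We do not solve the relations \eqref{eq:locus}, nor do we classify the
possible regular parts $\widetilde{R}$.


\section{Rank-one reduction}\label{sec:rank one}

Let $\cO$ and $\cM$ be the rings of holomorphic and of meromorphic germs
at $0 \in \C^{n}$.
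For $v \in \C^{n}$ we write $\xi_{v} = \ip{v}{\xi}$ and
$\nabla_{v} = \ip{v}{\partial_{\xi}}$.
We identify an operator $\sum a_{p}(x)\partial_{x}^{p}$ with its symbol
$\sum a_{p}(x)\xi^{p}$, so that composition is given by
\begin{equation}\label{eq:product}
A \circ B = \sum_{p} \frac{1}{p!}\,
\partial_{\xi}^{p} A \; \partial_{x}^{p} B.
\end{equation}
If $A$ has order $N$, then $A_{k}$ denotes its homogeneous part of degree
$N-k$ in $\xi$.
The equation $[L, A] = 0$ is equivalent to
\begin{equation}\label{eq:recursion}
2\ip{\xi}{\partial_{x}} A_{k+1} + \Delta A_{k}
+ \sum_{1 \leq |p| \leq k} \frac{1}{p!}\,
\partial_{\xi}^{p} A_{k-|p|} \; \partial_{x}^{p} R = 0
\qquad (k \geq -1),
\end{equation}
where $A_{-1} = 0$ and $\Delta$ differentiates the coefficients.

We begin with a standard observation (cf.\ \cite[Section~3]{CEO}).

\begin{lemma}\label{lem:pole}
If $f \in \cM[\xi]$ has a pole of order $p \geq 1$ along an irreducible
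hypersurface, then $\ip{\xi}{\partial_{x}} f$ has a pole of order $p+1$
along it.
\end{lemma}
\begin{proof}
Let $\varphi$ be a reduced equation of the hypersurface, and write
$f = \varphi^{-p} g$.
The most singular term of $\ip{\xi}{\partial_{x}} f$ is
$-p\varphi^{-p-1} g \, \ip{\xi}{\partial_{x}}\varphi$, and neither $g$
nor $\ip{\xi}{\partial_{x}}\varphi$ vanishes identically on
$\varphi = 0$.
\end{proof}

For a rational function $f(\xi)$, put
\[
D_{f} = \sum_{i=1}^{n} \frac{\partial f}{\partial \xi_{i}}\,
\partial_{x_{i}},
\qquad
U_{f} = -\frac{1}{2} \sum_{\gamma \in \cH}
\frac{C_{\gamma}}{\ip{\gamma}{x}^{2}}\,
\frac{\nabla_{\gamma} f}{\xi_{\gamma}}.
\]
Since $D_{f}\ip{\gamma}{x} = \nabla_{\gamma} f$, we have
\begin{equation}\label{eq:U}
2\ip{\xi}{\partial_{x}} U_{f} = -D_{f}(R - \widetilde{R}),
\qquad
D_{f} U_{g} = D_{g} U_{f}.
\end{equation}
The next lemma is in \cite{T2} for $n = 2$ and $\widetilde{R} = 0$.

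\begin{lemma}\label{lem:P2}
Let $P$ be a commutant with constant principal symbol $P_{0}$.
Then $\xi_{\gamma}$ divides $\nabla_{\gamma} P_{0}$ for every
$\gamma \in \cH$.
Moreover, without changing $P_{0}$, we can choose $P$ so that
\begin{equation}\label{eq:normal}
P_{1} = 0, \qquad P_{2} = U_{P_{0}} + h, \qquad h \in \cO[\xi].
\end{equation}
\end{lemma}
\begin{proof}
Let $N$ be the order of $P$.
The formal adjoint ${}^{t}P$ is a commutant, and its two highest terms
are $(-1)^{N} P_{0}$ and $(-1)^{N-1} P_{1}$.
Replacing $P$ by $(P + (-1)^{N}\, {}^{t}P)/2$, we get $P_{1} = 0$.
Put $h = P_{2} - U_{P_{0}}$.
By \eqref{eq:recursion} for $k = 1$ and \eqref{eq:U}, we have
$2\ip{\xi}{\partial_{x}} h = -D_{P_{0}} \widetilde{R}$.
Lemma~\ref{lem:pole}, applied to $h \prod_{\gamma} \xi_{\gamma}$, shows
that $h$ has no pole in $x$.
Hence the coefficient of $\ip{\gamma}{x}^{-2}$ in $P_{2}$ along
$H_{\gamma}$ is $-C_{\gamma} \nabla_{\gamma} P_{0}/2\xi_{\gamma}$.
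This must be a polynomial in $\xi$, and then $h$ is a polynomial in $\xi$
too.
\end{proof}

Now fix $\alpha \in \cH$.
After rescaling $\alpha$ and $C_{\alpha}$, we may suppose that
$\ip{\alpha}{\alpha} = 1$.
Complete $\alpha$ to an orthonormal basis $\alpha, e_{2}, \dots, e_{n}$,
and write $x = (t, y)$ and $\xi = (\tau, \eta)$ in this basis.
Let $F$ be the field of meromorphic germs in $y$ at the origin.
Laurent expansion in $t$ embeds $\cM$ in $F((t))$, and
\begin{equation}\label{eq:S}
R = \frac{c}{t^{2}} + S, \qquad
c = m_{\alpha}(m_{\alpha}+1), \qquad
S = \sum_{i \geq 0} S_{i}(y)\, t^{i} \quad (S_{i} \in F).
\end{equation}
The reduction in the following proof is that of \cite[Section~2]{T1}.
We repeat it because we need principal symbols which depend on $x$.

\begin{proposition}\label{prop:commutant}
Let $\alpha$ be generic.
Then the principal symbol of every commutant is $r_{\alpha}$-invariant.
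If $R$ is $r_{\alpha}$-invariant, then so is every commutant.
\end{proposition}
\begin{proof}
Let $Q$ be a commutant of order $N$.
By \eqref{eq:recursion}, Lemma~\ref{lem:pole} and induction, $Q_{k}$ has
a pole of order at most $k$ along $t = 0$.
Let $q_{k}(y, \tau, \eta)$ be the coefficient of $t^{-k}$ in $Q_{k}$.
The coefficient of $t^{-k-2}$ in \eqref{eq:recursion} is
\[
-2(k+1)\tau q_{k+1} + k(k+1) q_{k}
+ c \sum_{l=1}^{k} (-1)^{l}(l+1)\, \partial_{\tau}^{l} q_{k-l} = 0.
\]
These equations say that $\sum_{k} t^{-k} q_{k}(y, \partial_{t}, \eta)$
commutes with $\partial_{t}^{2} - c\,t^{-2}$, where $y$ and $\eta$ are
parameters.

Fix $y$ in general position, and let $A$ be the coefficient of a monomial
$\eta^{\mu}$ in this operator.
Then $A t^{\lambda} = f(\lambda) t^{\lambda - M}$, where $M = N - |\mu|$
and $f$ is a polynomial.
The commutation relation reads
\[
f(\lambda)\, b(\lambda - M) = f(\lambda - 2)\, b(\lambda),
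\qquad
b(\lambda) = (\lambda + m_{\alpha})(\lambda - m_{\alpha} - 1).
\]
Suppose that $M$ is odd and $f \neq 0$, and count the zeros of both sides
in $m_{\alpha} + 1 + 2\Z$.
The polynomials $f(\lambda)$ and $f(\lambda-2)$ have equally many,
$b(\lambda)$ has at least one, and $b(\lambda - M)$ has none because
$m_{\alpha} \notin \Z$.
This is a contradiction, so $q_{0}$ is even in $\tau$.

Thus $Q_{0}(x, \xi) - Q_{0}(r_{\alpha}x, r_{\alpha}\xi)$ vanishes at
$t = 0$.
It is annihilated by
$\ip{\xi}{\partial_{x}} = \tau\partial_{t} + \ip{\eta}{\partial_{y}}$,
and therefore it is zero.

If $R$ is invariant, then $Q - r_{\alpha} Q r_{\alpha}$ is an
anti-invariant commutant.
If it were non-zero, its principal symbol would be both invariant and
anti-invariant.
\end{proof}


\section{Rotations preserving the principal symbol}\label{sec:rotation}

In this section $p(\xi)$ is a polynomial such that
$\phi_{\gamma} = \nabla_{\gamma} p/\xi_{\gamma}$ is a polynomial for
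every $\gamma \in \cH$.
By Lemma~\ref{lem:P2}, constant principal symbols of commutants have this
property.
Let $J_{u,v} = \xi_{u}\nabla_{v} - \xi_{v}\nabla_{u}$ be the
infinitesimal rotation in the plane of $u$ and $v$.
For $\alpha \in \cH$, put
\[
E_{\alpha} = \{ v \in \C^{n} ;\ J_{\alpha, v}\, p = 0 \}
= \{ v \in \C^{n} ;\ \nabla_{v} p = \phi_{\alpha} \xi_{v} \}.
\]
This is a linear subspace containing $\alpha$.

\begin{lemma}\label{lem:rotation}
If $E_{\alpha} \neq \C\alpha$, then $E_{\alpha}$ contains every
$\beta \in \cH$ with $\ip{\alpha}{\beta} \neq 0$.
\end{lemma}
\begin{proof}
Choose $v \in E_{\alpha} \setminus \C\alpha$, and put
$J = J_{\alpha, v}$.
For $u \in \C^{n}$, let
\[
\hat{u} = \ip{v}{u}\alpha - \ip{\alpha}{u} v \in E_{\alpha},
\qquad
f_{u} = \nabla_{u} p - \phi_{\alpha} \xi_{u}.
\]
We have $J\xi_{u} = \xi_{\hat{u}}$, $[J, \nabla_{u}] = \nabla_{\hat{u}}$
and $Jp = 0$.
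Hence
\[
J f_{u} = f_{\hat{u}} - (J\phi_{\alpha})\xi_{u}
= -(J\phi_{\alpha})\xi_{u}.
\]
Taking $u = \alpha$, we find $J\phi_{\alpha} = 0$, and so
$Jf_{\beta} = 0$.

Suppose that $f_{\beta} \neq 0$.
Since $f_{\beta} = (\phi_{\beta} - \phi_{\alpha})\xi_{\beta}$, we can
write $f_{\beta} = \xi_{\beta}^{k} g$ with $k \geq 1$ and $g$ prime to
$\xi_{\beta}$.
Then $k\xi_{\hat{\beta}}\, g + \xi_{\beta} Jg = 0$, so $\hat{\beta}$ is a
multiple of $\beta$.
But $\hat{\beta} \neq 0$ because $\ip{\alpha}{\beta} \neq 0$, while
$\ip{\hat{\beta}}{\beta} = 0$ and $\ip{\beta}{\beta} \neq 0$.
This is impossible.
Hence $f_{\beta} = 0$, that is, $\beta \in E_{\alpha}$.
\end{proof}

\begin{corollary}\label{cor:rotation}
Let $n \geq 2$, let $\cH$ be irreducible, and suppose that $p$ is not a
polynomial in $\ip{\xi}{\xi}$.
Then for every $\alpha \in \cH$ there exists $\beta \in \cH$ such that
$\ip{\alpha}{\beta} \neq 0$ and $J_{\alpha, \beta}\, p \neq 0$.
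\end{corollary}
\begin{proof}
By irreducibility, some $\beta \neq \alpha$ in $\cH$ is not orthogonal to
$\alpha$.
It is therefore enough to show that $E_{\alpha} = \C\alpha$.
Suppose that $E = E_{\alpha}$ has dimension at least two.
For $\gamma \in \cH \cap E$ we have $\phi_{\gamma} = \phi_{\alpha}$, and
hence $E_{\gamma} = E$.
By Lemma~\ref{lem:rotation}, $\cH \cap E$ is orthogonal to
$\cH \setminus E$.
Irreducibility now gives $\cH \subset E$ and $E = \C^{n}$.
Then $J_{u,v}\, p = 0$ for all $u$ and $v$, so $p$ is a polynomial in
$\ip{\xi}{\xi}$, contrary to the assumption.
\end{proof}


\section{The formal monodromy along a hyperplane}\label{sec:monodromy}

We keep the coordinates of \eqref{eq:S}.
Put $\zeta = \eta/\tau$, and let $\ell$ be an indeterminate which stands
for $\log t$, so that $\partial_{t}\ell = 1/t$.
Define
\[
\cA = F[\zeta]((t))[\ell], \qquad \cA_{0} = F[\zeta][[t]].
\]
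The coefficient of $t^{0}\ell^{0}$ in $f$ is called its
{\it constant term}, and is denoted by $[f]$.
For $f \in \cA$ it is a {\it polynomial} in $\zeta$.
This will be essential in Section~\ref{sec:symmetry}.

Let $\cE$ be the set of formal sums $A = \sum_{k \geq 0} A_{k}$ with
$A_{k} \in \tau^{N-k}\cA$ for some $N \in \Z$.
The derivations $\partial_{x_{i}}$ preserve $\tau^{k}\cA$, and the
$\partial_{\xi_{i}}$ map it to $\tau^{k-1}\cA$.
Thus \eqref{eq:product} makes $\cE$ an associative algebra of formal
microdifferential operators (cf.\ \cite{Sc}).
It contains the differential operators with coefficients in $\cM$, and
\eqref{eq:recursion} remains valid in it.
An element of the form $1 + (\mbox{terms of negative order})$ is
invertible.
The map $\delta = \partial/\partial\ell$ commutes with $\partial_{x_{i}}$
and $\partial_{\xi_{i}}$, and so it is a derivation of $\cE$.

Put $\Theta_{\pm} = \partial_{t} \pm \ip{\zeta}{\partial_{y}}$ and
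$\Phi = \exp(t\ip{\zeta}{\partial_{y}})$.
Note that $\ip{\xi}{\partial_{x}} = \tau\Theta_{+}$.

\begin{lemma}\label{lem:transport}
For either sign and every $g \in \cA$, there is a unique $f \in \cA$ with
$\Theta_{\pm} f = g$ and $[f] = 0$.
If $f \in \cA$ and $\Theta_{\pm} f \in \cA_{0}$, then $f \in \cA_{0}$.
\end{lemma}
\begin{proof}
The map $\Phi$ is an automorphism of $\cA$ preserving $\cA_{0}$, and
$\Theta_{\pm} = \Phi^{\mp 1}\partial_{t}\Phi^{\pm 1}$.
The operator $\partial_{t}$ is surjective on $\cA$ and on $\cA_{0}$, and
its kernel is $F[\zeta]$.
Hence $\Theta_{\pm}$ is surjective on both rings, with kernel
$\Phi^{\mp 1} F[\zeta] \subset \cA_{0}$.
Finally, $[\Phi^{\mp 1} f] = f$ for $f \in F[\zeta]$.
\end{proof}

Let $L_{0} = -\ip{\xi}{\xi}$.
Borrowing a device from the theory of the KdV hierarchy, we call
$K \in \cE$ a {\it dressing operator} if
$K = 1 + (\mbox{terms of negative order})$ and $L \circ K = K \circ L_{0}$.

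\begin{lemma}\label{lem:T}
If $K$ is a dressing operator, then $T = (\delta K) \circ K^{-1}$ commutes
with every commutant of $L$, and in particular with $L$.
\end{lemma}
\begin{proof}
Let $Q$ be a commutant of order $N$, and put
$\widehat{Q} = K^{-1} \circ Q \circ K$.
Since $\widehat{Q}$ commutes with $L_{0}$, we have
$2\tau\Theta_{+}\widehat{Q}_{k+1} = -\Delta\widehat{Q}_{k}$.
By Lemma~\ref{lem:transport} and induction,
$\widehat{Q}_{k} \in \tau^{N-k}\cA_{0}$ for all $k$.
Thus $\delta\widehat{Q} = 0$, and of course $\delta Q = 0$.
Applying $\delta$ to $Q \circ K = K \circ \widehat{Q}$, we get
$Q \circ \delta K = \delta K \circ \widehat{Q}$.
Hence $Q \circ T = \delta K \circ \widehat{Q} \circ K^{-1} = T \circ Q$.
\end{proof}

To find the principal symbol of $T$, we expand $K$ in terms of a formal
Bessel function and its derivative.
This ansatz is modelled on Olver's uniform asymptotic expansions
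\cite[Chapter~12]{Ol}.

\begin{proposition}\label{prop:symbol}
Let $d = 2j+1$ with $j \geq 0$.
Suppose that $S_{i} = 0$ for all odd $i < d$, and put $s = S_{d}$.
Then there is a dressing operator $K$ such that
\[
(\delta K) \circ K^{-1} = \kappa\, \tau^{-d-2}\, \Phi^{-1}s
+ (\mbox{terms of lower order}),
\]
where
\begin{equation}\label{eq:kappa}
\kappa = -\frac{c}{4(j+1)} \prod_{i=1}^{j}
\frac{2i+1}{2i}\, \bigl( i(i+1) - c \bigr).
\end{equation}
\end{proposition}
\begin{proof}
In this proof, products are ordinary products of formal series, and a
prime denotes $\partial_{t}$.

{\it Step 1: construction of $K$.}
Put $q = \tau^{2} + c\,t^{-2}$.
The equation $L \circ K = K \circ L_{0}$ is equivalent to
\begin{equation}\label{eq:K}
\bigl( (\tau + \partial_{t})^{2} - q \bigr) K = VK,
\qquad
V = S - \Delta_{y} - 2\tau\ip{\zeta}{\partial_{y}}.
\end{equation}
Let $w = \sum_{k \geq 0} w_{k}(t\tau)^{-k}$, where $w_{0} = 1$ and
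$2(k+1)w_{k+1} = (k(k+1) - c)w_{k}$, and let
$w^{*} = (\tau + \partial_{t})w$.
Then $(\tau + \partial_{t})w^{*} = qw$.
We look for $K$ in the form
\[
K = a w + \tau^{-1} b\, w^{*},
\qquad
a = \sum_{k \geq 0} a_{k}\tau^{-k}, \quad
b = \sum_{k \geq 0} b_{k}\tau^{-k},
\]
with $a_{k}, b_{k} \in \cA$, $a_{0} = 1$ and $b_{0} = 0$.
The left side of \eqref{eq:K} is then
\[
\bigl( a'' + \tau^{-1}(2qb' + q'b) \bigr) w
+ \bigl( 2a' + \tau^{-1} b'' \bigr) w^{*},
\]
and the right side is $(Va)w + \tau^{-1}(Vb)w^{*}$.
So \eqref{eq:K} holds if, for all $k \geq 0$,
\begin{align}
2\bigl( b_{k+1}' + \ip{\zeta}{\partial_{y}} a_{k+1} \bigr)
&= (S - \Delta)a_{k} + 2c\,t^{-3}(1 - t\partial_{t})\, b_{k-1},
\label{eq:ab1} \\
2\bigl( a_{k+1}' + \ip{\zeta}{\partial_{y}} b_{k+1} \bigr)
&= (S - \Delta)b_{k},
\label{eq:ab2}
\end{align}
where $b_{-1} = 0$.
The sum and the difference of these equations prescribe
$\Theta_{\pm}(a_{k+1} \pm b_{k+1})$.
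By Lemma~\ref{lem:transport}, there is a unique solution with
$[a_{k}] = [b_{k}] = 0$ for $k \geq 1$.
It defines a dressing operator.

{\it Step 2: the terms without logarithms.}
For $f \in \cA_{0}$, let $f^{+}$ and $f^{-}$ be its even and odd parts in
$t$.
We claim that, for $0 \leq k \leq d+1$, both $a_{k}$ and $b_{k}$ lie in
$\cA_{0}$, and
\begin{equation}\label{eq:claim}
\varepsilon_{k} := a_{k}^{-} + b_{k}^{+}
\equiv g_{k}\, s\, t^{d+2-k} \pmod{t^{d+3-k}\cA_{0}}
\end{equation}
with constants $g_{k}$.
For $k = 0$ this holds with $g_{0} = 0$.
We put $\varepsilon_{-1} = 0$.

Suppose that the claim holds up to $k$, where $k \leq d$.
The operator $t^{-3}(1 - t\partial_{t})$ maps odd power series into
$\cA_{0}$, and $b_{k-1}^{+} = \varepsilon_{k-1}^{+}$ is divisible by
$t^{3}$.
Hence the right sides of \eqref{eq:ab1} and \eqref{eq:ab2} are in
$\cA_{0}$, and so are $a_{k+1}$ and $b_{k+1}$.
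Adding the odd part of \eqref{eq:ab1} to the even part of \eqref{eq:ab2},
we obtain
\begin{equation}\label{eq:eps}
2\Theta_{+}\varepsilon_{k+1}
= (S^{+} - \Delta)\varepsilon_{k} + S^{-}(a_{k}^{+} + b_{k}^{-})
+ 2c\,t^{-3}(1 - t\partial_{t})\,\varepsilon_{k-1}^{+}.
\end{equation}
Recall that $[\varepsilon_{k+1}] = 0$ and that $S^{-}$ begins with
$s t^{d}$.
For $k = 0$, the right side of \eqref{eq:eps} is $S^{-}$, which gives
\eqref{eq:claim} with $g_{1} = 1/(2(d+1))$.
For $k \geq 1$, put $\nu = d+2-k \geq 2$.
The right side of \eqref{eq:eps} is divisible by $t^{\nu-2}$.
Only $-\varepsilon_{k}''$ and the last term can contribute to the
coefficient of $t^{\nu-2}$, and the last term does so only when $\nu$ is
odd.
Thus \eqref{eq:claim} holds for $k+1$, with
\[
2(\nu-1)\, g_{k+1} =
\begin{cases}
-\nu(\nu-1)\, g_{k} & (k \mbox{ odd}), \\
-\nu(\nu-1)\, g_{k} - 2c\nu\, g_{k-1} & (k \mbox{ even}).
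\end{cases}
\]
This proves the claim.

For even $k$ with $2 \leq k \leq d-1$, write $\nu = 2i+1$, so that $i$
runs from $j$ down to $1$.
The first formula gives $g_{k} = -(i+1)g_{k-1}$, and then the second gives
\[
g_{k+1} = \frac{2i+1}{2i}\, \bigl( i(i+1) - c \bigr)\, g_{k-1}.
\]
Consequently $-c\,g_{d} = \kappa$.

{\it Step 3: the first logarithm.}
By \eqref{eq:claim}, $b_{d}^{+} \equiv g_{d}\, s\, t^{2}$ modulo
$t^{3}\cA_{0}$.
The sum of \eqref{eq:ab1} and \eqref{eq:ab2} for $k = d+1$ therefore gives
\[
\Theta_{+}(a_{d+2} + b_{d+2}) \equiv \kappa s\, t^{-1}
\equiv \Theta_{+}\bigl( \kappa\, \ell\, \Phi^{-1}s \bigr)
\pmod{\cA_{0}}.
\]
By Lemma~\ref{lem:transport},
$\delta(a_{d+2} + b_{d+2}) = \kappa\,\Phi^{-1}s$.
We also have $\delta a_{k} = \delta b_{k} = 0$ for $k \leq d+1$.
The series $w$ and $\tau^{-1}w^{*}$ begin with $1$ and do not contain
$\ell$.
Hence $\delta K = \kappa\,\tau^{-d-2}\Phi^{-1}s$ up to terms of lower
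order, and the same is true of $(\delta K) \circ K^{-1}$.
\end{proof}


\section{Symmetry of the potential}\label{sec:symmetry}

We prove the following more precise statement, in which $\cH$ need not be
irreducible.
By Corollary~\ref{cor:rotation}, it implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:pair}
Let $P$ be a commutant with constant principal symbol $P_{0}$, and let
$\alpha \in \cH$.
Suppose that there is $\beta \in \cH$ with
\begin{equation}\label{eq:pair}
\ip{\alpha}{\beta} \neq 0 \qquad \mbox{and} \qquad
J_{\alpha, \beta} P_{0} \neq 0.
\end{equation}
Then the assertions {\rm (1)} and {\rm (2)} of Theorem~\ref{thm:main} hold
for $\alpha$.
\end{theorem}
\begin{proof}
We use the notation \eqref{eq:S}, and choose $P$ as in \eqref{eq:normal}.
Suppose that $R$ is not $r_{\alpha}$-invariant, and let $d = 2j+1$ be the
least odd number with $s = S_{d} \neq 0$.
We shall show that the constant $\kappa$ in \eqref{eq:kappa} vanishes.
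Since $c \neq 0$, this means that $m_{\alpha} \in \{1, \dots, j\}$, and so
$d \geq 2m_{\alpha} + 1$.
The theorem follows from this and Proposition~\ref{prop:commutant}.

Assume that $\kappa \neq 0$, and put $r = d+2$.
By Lemma~\ref{lem:T} and Proposition~\ref{prop:symbol}, there exists
$T \in \cE$ of order $-r$ such that
\[
[L, T] = [P, T] = 0, \qquad T_{0} = \tau^{-r}\,\Phi^{-1}s.
\]
We shall use the vector field
\[
X = \tau D_{P_{0}} - (\partial_{\tau}P_{0})\ip{\xi}{\partial_{x}}
= \sum_{i=2}^{n} (J_{\alpha, e_{i}} P_{0})\, \partial_{y_{i}}.
\]
It does not contain $\partial_{t}$, and its coefficients depend only on
$\xi$.
Therefore it commutes with taking constant terms.

{\it Step 1: $s$ is a constant.}
The highest terms of $[L, T] = 0$ and $[P, T] = 0$ are
$\ip{\xi}{\partial_{x}} T_{0} = 0$ and $D_{P_{0}} T_{0} = 0$.
Hence $XT_{0} = 0$, and taking the constant term we get
\[
\sum_{i=2}^{n} (J_{\alpha, e_{i}} P_{0})(\xi)\; \partial_{y_{i}} s(y) = 0.
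\]
By \eqref{eq:pair} and Lemma~\ref{lem:rotation} for $p = P_{0}$, we have
$E_{\alpha} = \C\alpha$.
In other words, the polynomials $J_{\alpha, e_{i}} P_{0}$ are linearly
independent.
So $s$ is a non-zero constant.
After dividing $T$ by it, we have $T_{0} = \tau^{-r}$.

{\it Step 2: the equations for $T_{2}$.}
Now $T_{0}$ and $P_{0}$ are constant in $x$, and $P_{1} = 0$.
The next two terms of $[L, T] = 0$ and of $[P, T] = 0$ are
\begin{align*}
\ip{\xi}{\partial_{x}} T_{1} &= 0,
&
2\ip{\xi}{\partial_{x}} T_{2} + \Delta T_{1} &= -D_{T_{0}} R, \\
D_{P_{0}} T_{1} &= 0,
&
D_{P_{0}} T_{2} + \frac{1}{2} \sum_{i,k}
(\partial_{\xi_{i}}\partial_{\xi_{k}} P_{0})\,
\partial_{x_{i}}\partial_{x_{k}} T_{1} &= D_{T_{0}} P_{2}.
\end{align*}
Put
\[
G = T_{2} - \frac{1}{2}\ip{\partial_{x}}{\partial_{\xi}} T_{1}
\ \in\ \tau^{-r-2}\cA.
\]
For any polynomial $f(\xi)$, we have
\[
[D_{f}, \ip{\partial_{x}}{\partial_{\xi}}]
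= -\sum_{i,k} (\partial_{\xi_{i}}\partial_{\xi_{k}} f)\,
\partial_{x_{i}}\partial_{x_{k}}.
\]
Applying this to $f = \ip{\xi}{\xi}$ and to $f = P_{0}$, we obtain
\[
2\ip{\xi}{\partial_{x}} G = -D_{T_{0}} R,
\qquad
D_{P_{0}} G = D_{T_{0}} P_{2}.
\]
Consider $\widetilde{G} = G - U_{T_{0}}$, an element of
$F(\xi)((t))[\ell]$.
By \eqref{eq:U} and \eqref{eq:normal},
\[
2\ip{\xi}{\partial_{x}} \widetilde{G} = -D_{T_{0}} \widetilde{R},
\qquad
D_{P_{0}} \widetilde{G} = D_{T_{0}} h.
\]
The right sides are holomorphic at $x = 0$.
It follows that $X[\widetilde{G}] = [X\widetilde{G}]$ is holomorphic at
$y = 0$.

{\it Step 3: the pole along $H_{\alpha} \cap H_{\beta}$.}
For $\gamma \in \cH \setminus \{\alpha\}$, let $\bar{\gamma} \neq 0$ be its
orthogonal projection to $H_{\alpha}$.
Since $\nabla_{\gamma} T_{0} = -r\ip{\alpha}{\gamma}\tau^{-r-1}$, we have
\begin{equation}\label{eq:constant}
[\widetilde{G}] = [G] - \frac{r}{2\tau^{r+1}}
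\sum_{\gamma \neq \alpha}
\frac{C_{\gamma}\ip{\alpha}{\gamma}}
{\ip{\bar{\gamma}}{y}^{2}\, \xi_{\gamma}},
\qquad
[G] \in F[\tau, \tau^{-1}, \eta].
\end{equation}
Take $z = \ip{\bar{\beta}}{y}$ as one of a system of linear coordinates on
$H_{\alpha}$, and expand \eqref{eq:constant} in a Laurent series in $z$.
We have $Xz = J_{\alpha, \beta} P_{0} \neq 0$.
So, if $[\widetilde{G}]$ had a pole of order $p \geq 1$ along $z = 0$,
then $X[\widetilde{G}]$ would have a pole of order $p+1$.
By Step~2, $[\widetilde{G}]$ has no pole there.

The coefficient of $z^{-2}$ in $[G]$ is therefore
\[
\frac{r}{2\tau^{r+1}} \sum_{\gamma}
\frac{C_{\gamma}\ip{\alpha}{\gamma}}{\lambda_{\gamma}^{2}\, \xi_{\gamma}},
\]
where the sum is over those $\gamma \neq \alpha$ for which
$\bar{\gamma} = \lambda_{\gamma}\bar{\beta}$ with
$\lambda_{\gamma} \in \C$.
The linear forms $\xi_{\gamma}$ are not proportional to one another or to
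$\tau$, and $C_{\beta}\ip{\alpha}{\beta} \neq 0$.
Hence this expression has a pole along $\xi_{\beta} = 0$.
But every Laurent coefficient of $[G]$ is a polynomial in $\tau$,
$\tau^{-1}$ and $\eta$.
This contradiction shows that $\kappa = 0$.
\end{proof}

\begin{remark}
None of the hypotheses can simply be omitted.
If $\alpha$ is orthogonal to the rest of $\cH$, we may take
$R = c\,t^{-2} + f(t) + R_{1}(y)$ with an arbitrary holomorphic $f$, and
$-\partial_{t}^{2} + c\,t^{-2} + f(t)$ is a commutant.
The operator $P = L$ shows that the second condition in \eqref{eq:pair} is
needed.
If $\widetilde{R} = 0$, then
$-\sum_{i<k} (x_{i}\partial_{x_{k}} - x_{k}\partial_{x_{i}})^{2}
+ \ip{x}{x} R$
is a commutant for every $\cH$, so the principal symbol has to be assumed
constant.
Finally, the deformed root systems of \cite{CFV1} show that (2) cannot be
strengthened to invariance.
\end{remark}


\section{Hyperplane arrangements -- the rational case}\label{sec:rational}

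We first draw the consequences of the symmetry for the arrangement.
In the next two statements $\widetilde{R}$ is arbitrary.
Let $W$ be the group generated by the reflections $r_{\alpha}$ with
$\alpha \in \cH$ generic.

\begin{lemma}\label{lem:finite}
If $R$ is $W$-invariant, then $W$ is a finite Coxeter group, and its
mirrors are exactly the hyperplanes $H_{\alpha}$ with $\alpha$ generic.
\end{lemma}
\begin{proof}
Normalize the vectors of $\cH$ by $\ip{\alpha}{\alpha} = 1$.
The group $W$ permutes the polar hyperplanes of $R$ and preserves the
constants $C_{\alpha}$.
So it permutes the finite set
$\Sigma = \{\pm\alpha ;\ \alpha \mbox{ generic}\}$, and acts on the span
$Y$ of $\Sigma$ through a finite group.
Averaging over this finite group annihilates every $\alpha \in \Sigma$,
because $r_{\alpha}\alpha = -\alpha$.
Hence $Y$ contains no non-zero $W$-fixed vector.
Since $W$ acts trivially on $Y^{\perp}$, we get
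$\C^{n} = Y \oplus Y^{\perp}$, and $W$ is finite.

A finite subgroup of $O(n, \C)$ is conjugate to a subgroup of $O(n, \R)$.
After this conjugation, $\Sigma$ is a real root system, not necessarily
crystallographic, with reflection group $W$.
Every reflection in $W$ is then of the form $r_{\alpha}$ with
$\alpha \in \Sigma$ \cite[Section~1.14]{Hu}.
\end{proof}

Theorem~\ref{thm:main} and this lemma give the following.

\begin{corollary}\label{cor:Coxeter}
Let $n \geq 2$, let $\cH$ be irreducible, and suppose that $L$ has a
non-trivial commutant.
Then $W$ is a finite Coxeter group whose mirrors are the generic
hyperplanes.
The whole arrangement, the numbers $m_{\alpha}(m_{\alpha}+1)$, the function
$\widetilde{R}$ and all commutants of $L$ are $W$-invariant.
\end{corollary}

In particular, the Weyl group invariance of the potential, assumed in the
classification of Oshima and Sekiguchi \cite{OS} and derived for particular
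commutants in \cite{T1}, is automatic for generic irreducible arrangements
of every type and for non-trivial commutants of every order.

\bigskip
\noindent\textsc{Proof of Theorem~\ref{thm:rational}.}
Assume (b).
The main theorem of Berest and Chalykh \cite[Section~3]{BC} provides a
graded algebra of polynomials of Krull dimension $n$ and, for its
homogeneous elements $q$, operators $L_{q}$ with rational coefficients
which commute with one another and with $L$.
Each $L_{q}$ is intertwined, by a non-zero differential operator, with the
Calogero-Moser integral of principal symbol $q$, and so has principal
symbol $q$.
This gives (a).
For $n \geq 2$, it is clear that (a) implies (c).

Assume (a), and let $\alpha \in \cH$.
If $\alpha$ is orthogonal to all the other vectors of $\cH$, then $R$ is
$r_{\alpha}$-invariant, because $\widetilde{R} = 0$.
Otherwise choose $\beta \neq \alpha$ in $\cH$ with
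$\ip{\alpha}{\beta} \neq 0$.
The non-zero vector field $J_{\alpha, \beta}$ cannot annihilate $n$
algebraically independent polynomials, since their Jacobian is not zero.
So one of the commutants satisfies \eqref{eq:pair}, and
Theorem~\ref{thm:pair} applies.
In both cases, $R$ is $r_{\alpha}$-invariant if $\alpha$ is generic, and
\eqref{eq:locus} holds if it is not.
By Lemma~\ref{lem:finite}, we obtain (b).

If $n \geq 2$ and $\cH$ is irreducible, then (c) implies (b) by
Theorem~\ref{thm:main} and Lemma~\ref{lem:finite}.
{\hspace*{\fill}$\square$\par\bigskip}


\section{Hyperplane arrangements -- the trigonometric and elliptic cases}
\label{sec:affine}

Theorem~\ref{thm:pair} is local, so it also applies to hyperplanes which
have no common point.
In this section $R$ and the coefficients of the commutants are meromorphic
on $\C^{n}$.
We assume that the polar set of $R$ is a locally finite union of affine
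hyperplanes $H = \{\ip{\alpha}{x} = a\}$ with $\alpha \in \cH$, that every
$\alpha \in \cH$ occurs, and that
\[
R(x) - \frac{m_{H}(m_{H}+1)\ip{\alpha}{\alpha}}{(\ip{\alpha}{x} - a)^{2}}
\]
has no pole along $H$.
As before, an integral $m_{H}$ is taken to be positive.
Let $r_{H}$ be the reflection in $H$.

\begin{theorem}\label{thm:affine}
Let $n \geq 2$, let $\cH$ be irreducible, and suppose that $-\Delta + R$
has a non-trivial commutant.
Let $H$ be a polar hyperplane.
If $m_{H} \notin \Z$, then $R$ and all commutants are $r_{H}$-invariant.
If $m_{H}$ is a positive integer, then $R(x) - R(r_{H}x)$ vanishes along
$H$ to order at least $2m_{H}+1$.
\end{theorem}
\begin{proof}
With any point as the origin, $R$ has the form \eqref{eq:L} for a subset of
$\cH$.
Let $P_{0}$ be the principal symbol of the non-trivial commutant.
By Lemma~\ref{lem:P2}, applied at points of the polar hyperplanes,
$\xi_{\gamma}$ divides $\nabla_{\gamma} P_{0}$ for all $\gamma \in \cH$.
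Let $\alpha \in \cH$ be the normal of $H$.
Corollary~\ref{cor:rotation} gives $\beta \in \cH$ satisfying
\eqref{eq:pair}.
A polar hyperplane with normal $\beta$ meets $H$.
Apply Theorem~\ref{thm:pair} at a point of the intersection, and continue
analytically.
\end{proof}

For elliptic potentials with integral multiplicities, the conclusion is the
quasi-invariance which defines the generalized Lam\'{e} operators of
\cite{CEO}.
For generic multiplicities we obtain an explicit answer.

\begin{corollary}
Let $n \geq 2$, let $\cH \subset \R^{n}$ be irreducible, and let
$m_{\alpha} \notin \Z$ for all $\alpha \in \cH$.
Let $u(t)$ be $\sin^{-2} t$ or $\wp(t)$.
Then the operator \eqref{eq:CMS} has a non-trivial commutant if and only if
$\cH \cup (-\cH)$ is a reduced crystallographic root system and
$m_{\alpha}(m_{\alpha}+1)$ is invariant under its Weyl group.
\end{corollary}
\begin{proof}
The sufficiency is known: for such a root system, every homogeneous Weyl
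group invariant is the principal symbol of a commutant.
See \cite{He} for the trigonometric case and \cite{Ch} for the elliptic
case.

Conversely, suppose that there is a non-trivial commutant.
Let $\Lambda \subset \C$ be the discrete group of poles of $u$.
The polar hyperplanes with normal $\beta \in \cH$ are
$\ip{\beta}{x} = \omega$, $\omega \in \Lambda$.
By Theorem~\ref{thm:affine}, the potential is invariant under the
reflections in all of them.
In particular, for $\alpha \in \cH$, it is invariant under $r_{\alpha}$ and
under the translations by $\omega\alpha^{\vee}$, where
$\omega \in \Lambda$ and $\alpha^{\vee} = 2\alpha/\ip{\alpha}{\alpha}$.

The first invariance shows that $r_{\alpha}\beta = \lambda\gamma$, where
$\gamma \in \cH$ and $\lambda$ is a real number with
$\lambda\Lambda = \Lambda$, and that
$m_{\gamma}(m_{\gamma}+1) = m_{\beta}(m_{\beta}+1)$.
Hence $\lambda = \pm 1$.
The second shows that $\ip{\beta}{\alpha^{\vee}}\Lambda \subset \Lambda$.
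Since $\ip{\beta}{\alpha^{\vee}}$ is real, it is an integer.
\end{proof}


\end{document}
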